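\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Kanenobu knots and the involution of the fiber]
{Lefschetz fibrations from Kanenobu knots and the involution of the fiber}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give short proofs of the two main theorems of Park and Yun on the knot
surgery $4$-manifolds $E(2)_K$, where $K$ is a Kanenobu knot. The first says
that certain fiber sums of these manifolds are all diffeomorphic, and we obtain
it for a larger family. The second distinguishes their monodromy factorizations
on a fixed generic fiber. In both proofs an involution of the fiber replaces
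the calculations with individual vanishing cycles.
\end{abstract}

\maketitle

\section{Introduction}\label{section:intro}

The knot surgery of Fintushel and Stern~\cite{FS98} replaces a neighborhood of
a square zero torus in a $4$-manifold $X$ by $S^1\times(S^3\setminus\nu(K))$.
The Seiberg--Witten invariant of the resulting manifold $X_K$ sees only the
Alexander polynomial of $K$, so knots with the same polynomial give manifolds
which are hard to compare. For the elliptic surface $E(2)$ and a fibred knot of
genus $g$ there is another tool, a Lefschetz fibration of genus $2g+1$ on
$E(2)_K$~\cite{FS04,Yun08}. Summing two of these along the fiber gives simply
connected symplectic $4$-manifolds
\[
 Y(2;K_1,K_2)=E(2)_{K_1}\,\sharp_{id:\Sigma_{2g+1}\to\Sigma_{2g+1}}\,E(2)_{K_2}.
\]
For fixed $g$ they share their Seiberg--Witten invariants, which led Fintushel
and Stern to ask whether they are diffeomorphic~\cite{FS04}. Yun~\cite{Yun08}
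found diffeomorphic examples in which one of the two knots stays the same.

Park and Yun~\cite{PY11} took up this question for the Kanenobu knots
$K_{p,q}$, $p,q\in\mathbb{Z}$, which are fibred of genus two and have a common
Alexander polynomial~\cite{Kan86}. Their first main theorem consists of the
cases $(r,s)=(p+1,q)$ and $(r,s)=(p,q+1)$ of the following statement, which we
prove in Section~\ref{section:diffeo}.

\begin{theorem}\label{main-1}
All the manifolds $Y(2;K_{p,q},K_{r,s})$ with $|p-r|=1$ or $|q-s|=1$ are
diffeomorphic to one another.
\end{theorem}

Their second main theorem concerns the monodromy factorization $\xi_{p,q}$ of
$E(2)_{K_{p,q}}$. It is the subject of Section~\ref{section:inequiv}.

\begin{theorem}\label{main-2}
If $(p,q)\not\equiv(r,s)\pmod 2$, then $\xi_{p,q}$ and $\xi_{r,s}$ have
different monodromy groups, and hence are inequivalent.
\end{theorem}

Here the generic fiber is fixed, so equivalence means Hurwitz equivalence. This
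is the convention under which Park and Yun prove the theorem; see
\cite[Lemma~2.3]{PY11} and \cite[Section~2]{PY17}. It cannot be dropped: we
show at the end that the statement is false if simultaneous conjugation is also
allowed (Proposition~\ref{prop:marking}).

For Theorem~\ref{main-1}, the argument in~\cite{PY11} identifies the manifolds
within one row ($q$ fixed) or one column ($p$ fixed) and then appeals to the
knot equivalence $K_{p,q}\sim K_{q,p}$. As far as we can see, that equivalence
only matches each row with one column. We use no knot equivalences. Instead,
Lemma~\ref{lemma:key} lets us bring every member of the family to the same
normal form in three moves. For Theorem~\ref{main-2}, the argument
in~\cite{PY11} builds four graphs and evaluates an invariant of
Humphries~\cite{Hum79} on each vanishing cycle. We replace this by a two-line
calculation on a genus two surface.

Several ideas are borrowed. Regluing a fiber sum by an element of a monodromy
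group is standard \cite[Lemma~6]{Aur05}, and was applied to these manifolds
in~\cite{Yun08,PY11}. Recovering a Dehn twist from two vanishing cycles by the
braid relation is the idea of \cite[Lemma~3.2]{PY11}. Our obstruction in
Section~\ref{section:inequiv} is that of Humphries and Park--Yun, written as a
quadratic form in the manner of~\cite{Joh80,Sti01}. The simplification comes
from the use of the involution in Lemmas~\ref{lemma:commutator}
and~\ref{lemma:reglue}.

\section{Preliminaries}\label{section:prelim}

We fix notation and describe the objects that appear in the two theorems.
General references are~\cite{GS99} for Lefschetz fibrations and~\cite{FM12} for
Dehn twists.

A Lefschetz fibration over $S^2$ with generic fiber $F$ is described by a word
$R$ in right-handed Dehn twists whose product in the mapping class group
$\mathcal{M}_F$ is trivial. For $f\in\mathcal{M}_F$, the word $f(R)$ is obtained
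by replacing each factor $t_x$ by $t_{f(x)}=ft_xf^{-1}$. Hurwitz equivalence,
written $\sim$, is generated by $t_x\cdot t_y\sim t_{t_x(y)}\cdot t_x$. It
preserves the total space and the \emph{monodromy group} $G_F(R)$, which is the
subgroup generated by the factors of $R$. We write $\approx$ for diffeomorphism.

Let $M$ be the desingularized double cover of $\Sigma_2\times S^2$ branched
along four spheres $\{pt\}\times S^2$ and two surfaces $\Sigma_2\times\{pt\}$.
A generic fiber $F$ of $M\to S^2$ has genus five and carries the covering
involution $\iota$. Draw $F$ with its five holes in a row, so that $\iota$ is
the half turn with four fixed points which exchanges the two ends. Let
$S\subset F$ be the genus two subsurface with one boundary component which
contains the first two holes. It is disjoint from $\iota(S)$. Elements of
$\mathcal{M}_S$ fix $\partial S$, and we extend them to $F$ by the identity.

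A perturbation near the two singular fibers turns $M\to S^2$ into a Lefschetz
fibration with factorization
\[
 W=\eta^2,\qquad
 \eta=t_{B_0}\cdot t_{B_1}\cdots t_{B_5}\cdot t_{b_3}^2\cdot t_{b_3'}^2,
\]
and the product of $\eta$ is $\iota$ \cite{FS04,Kor01,Yun06,Yun08}. The curves
are Korkmaz's, and are drawn in \cite[Figure~1]{PY11}. The proofs of the two
theorems use only the following features of the picture.
\begin{itemize}
\item[(a)] $B_4\cap S$ is a single nonseparating arc.
\item[(b)] Every curve of $\eta$ is $\iota$-invariant. The curves $b_3,b_3'$
are homologous meridians at the middle hole, and each $B_j$ crosses $b_3$ once.
\end{itemize}

\begin{theorem}[\cite{FS04,Yun08}]\label{theorem:FS}
If $K$ is a genus two fibred knot with monodromy $\Phi\in\mathcal{M}_S$, then
$E(2)_K$ is the total space of the Lefschetz fibration $\Phi(W)\cdot W$.
\end{theorem}

For $i=1,2$, let $a_i\subset S$ be the curve around the $i$-th hole and $b_i$
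the meridian at that hole. Let $c$ pass through both holes and let $d$ surround
both, as in \cite[Figure~3]{PY11}, where $c$ is called $c_2$. In the cyclic list
\begin{equation}\label{eqn:six}
 b_1,\ a_1,\ c,\ a_2,\ b_2,\ d
\end{equation}
neighbors cross once and all other pairs are disjoint. Following~\cite{PY11},
we represent the monodromy of $K_{p,q}$ by
\[
 \Phi_{p,q}=t_d^q\,t_c^p\,v\,u,\qquad\text{where}\quad
 u=t_{b_1}t_{b_2}^{-1},\quad v=t_{a_2}t_{a_1}^{-1}.
\]
Note that $t_c$ commutes with $u$ and $t_d$, and that $t_d$ commutes with $v$.
By definition $\xi_{p,q}=\Phi_{p,q}(W)\cdot W$, and $Y(2;K_{p,q},K_{r,s})$ is
the total space of $\xi_{r,s}\cdot\xi_{p,q}$.

The next observation is used for both theorems.

\begin{lemma}\label{lemma:commutator}
For each $f\in\mathcal{M}_S$, some element of $G_F(f(W)\cdot W)$ agrees with
$f$ on $S$.
\end{lemma}

\begin{proof}
The group contains the products $f\iota f^{-1}$ and $\iota$ of the words
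$f(\eta)$ and $\eta$. So it contains $f\circ(\iota f^{-1}\iota)$, and the second
factor is supported in $\iota(S)$.
\end{proof}

\section{Diffeomorphic Lefschetz fibrations}\label{section:diffeo}

We regard $Y(2;K_{p,q},K_{r,s})$ as a fiber sum of four copies of $M$ and
reglue one copy at a time. For $\psi\in\mathcal{M}_S$ put
$\widehat\psi=\psi\circ(\iota\psi\iota)$.

\begin{definition}
Let $H$ be the group generated by the factors of all the words
$\widehat\psi(W)$, $\psi\in\mathcal{M}_S$. For $f_i\in\mathcal{M}_F$, let
$G(f_1,\dots,f_k)$ be the group generated by the subgroups $f_iHf_i^{-1}$, and
let $Z(f_1,f_2,f_3,f_4)$ be the total space of $f_1(W)\cdots f_4(W)$.
\end{definition}

\begin{lemma}\label{lemma:reglue}
The manifold $Z(f_1,f_2,f_3,f_4)$ does not depend on the order of the entries,
and it is diffeomorphic to $Z(f_1,f_2,f_3,gf_4)$ for all $g\in G(f_1,f_2,f_3)$.
\end{lemma}

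\begin{proof}
If a word $R$ has trivial product, then $R\cdot t\sim t\cdot R\sim t(R)\cdot t$
for any Dehn twist $t$. So a block $f_i(W)$ can be moved freely, and can be
conjugated by any factor of another block. This proves the first claim, and
also the second when $g$ is a factor of $f_i(W)$ with $i\le 3$.

The manifold $Z$ is obtained from the product of $F$ with a four-holed sphere
by attaching four copies of $M\setminus\nu(F)$ with the maps
$f_i\times id_{S^1}$. View $\psi\in\mathcal{M}_S$ as a diffeomorphism of
$\Sigma_2=F/\iota$ supported away from the four branch points. Then
$\psi\times id_{S^2}$ lifts to a diffeomorphism of $M$ which equals
$\widehat\psi\times id$ on $\nu(F)=F\times D^2$. Hence replacing $f_i$ by
$f_i\widehat\psi$ does not change $Z$, and the second claim holds whenever $g$
is a factor of $f_i\widehat\psi(W)$ with $i\le3$. These factors generate
$G(f_1,f_2,f_3)$, and the elements $g$ which work for every $f_4$ form a group.
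\end{proof}

Below, arcs are properly embedded in $S$ and are taken up to isotopy fixing the
endpoints.

\begin{lemma}\label{lemma:arc}
Let $f,f'\in\mathcal{M}_S$, let $\gamma$ be an arc, and let $x\subset S$ be a
simple closed curve which crosses $f(\gamma)$ once. If
$f'(\gamma)=t_x^{\pm1}f(\gamma)$, then $t_x\in G(f,f')$.
\end{lemma}

\begin{proof}
The arc $\gamma$ is nonseparating, because $f(\gamma)$ is. Sliding its ends in
a collar of $\partial S$, we may assume that it has the same endpoints as
$B_4\cap S$. By (a) and the classification of surfaces,
$\gamma=\psi(B_4\cap S)$ for some $\psi\in\mathcal{M}_S$. The twists about
$B=f\widehat\psi(B_4)$ and $B'=f'\widehat\psi(B_4)$ lie in $G(f,f')$. These
curves coincide outside $S$, and they meet $S$ in $f(\gamma)$ and $f'(\gamma)$.
So $B$ crosses $x$ once and $B'=t_x^{\pm1}(B)$. The braid relation gives
$x=t_B^{\pm1}(B')$, that is, $t_x=t_B^{\pm1}t_{B'}t_B^{\mp1}$.
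\end{proof}

\begin{lemma}\label{lemma:six}
\begin{enumerate}
\item For any two of $b_1,c,b_2$, and for any two of $a_1,a_2,d$, there is an
arc which crosses each of the two once and misses the other four curves
in~\eqref{eqn:six}.
\item $u^\epsilon(d)=v^\epsilon(c)$ for some $\epsilon\in\{1,-1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cap off $S$ with a disk. The result is the double cover of a sphere branched at
six points $1,\dots,6$ on the equator, and the curves~\eqref{eqn:six} lie over
the equatorial arcs $12,23,\dots,61$. They cut the surface into four hexagons,
two over each hemisphere. The hexagon containing the cap is glued to a single
hexagon along its sides $b_1,c,b_2$, and to another along its sides
$a_1,a_2,d$. For (1), leave it through one of the given sides and return through
the other.

For (2), take the hemisphere whose preimage misses the cap. Let
$e_{ij}\subset S$ be the curve over its chord $ij$, and let $t_{ij}$ be the
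twist about $e_{ij}$, which covers the half twist about the chord. There is a
sign $\epsilon$, determined by the orientation, such that
\[
 t_{jk}^{\epsilon}(e_{ij})=e_{ik}=t_{ij}^{-\epsilon}(e_{jk})
\]
whenever $i,j,k$ are in cyclic order. Therefore
\begin{align*}
 u^\epsilon(d)&=t_{12}^{\epsilon}t_{56}^{-\epsilon}(e_{61})
   =t_{12}^{\epsilon}(e_{51})=e_{25},\\
 v^\epsilon(c)&=t_{45}^{\epsilon}t_{23}^{-\epsilon}(e_{34})
   =t_{45}^{\epsilon}(e_{24})=e_{25}.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lemma:key}
If a subgroup $G$ of $\mathcal{M}_F$ contains $G(1,\Phi_{p,q})$ and one of the
twists $t_c,t_d$, then it contains both twists.
\end{lemma}

\begin{proof}
If $t_c\in G$, then $G\supset G(1,t_c^{-p}\Phi_{p,q})$, so we may assume $p=0$.
Likewise, if $t_d\in G$, we may assume $q=0$. Put $U=t_c^pu$ and $V=t_d^qv$, so
that
\begin{equation}\label{eqn:VU}
 \Phi_{p,q}=t_c^p\,(VU)\,t_c^{-p}.
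\end{equation}
The element $\widehat{t_c}$ normalizes $H$ and commutes with $t_c$ and $t_d$.
After conjugating $G$ by $\widehat{t_c}^{\,-p}$, we may therefore assume that
$G\supset G(1,VU)$.

Suppose that $p=0$. For $i=1,2$, let $\delta$ be an arc crossing $b_i$ and $c$
as in Lemma~\ref{lemma:six}(1). Then $VU$ takes the arc
$u^{-1}(\delta)=t_{b_i}^{\pm1}(\delta)$ to $V(\delta)=\delta$.
Lemma~\ref{lemma:arc} gives $t_{b_i}\in G$, and so $U=u\in G$.

Suppose that $q=0$. Now let $\delta$ cross $a_i$ and $d$. Then
$VU(\delta)=v(\delta)=t_{a_i}^{\pm1}(\delta)$. Lemma~\ref{lemma:arc} gives
$t_{a_i}\in G$, and so $V=v\in G$.

Let $\mathcal{C}$ be the set of curves $x\subset S$ with $t_x\in G$. Its
stabilizer in $\mathcal{M}_S$ contains $VU$ by Lemma~\ref{lemma:commutator},
and contains one of $U,V$ by what we have just shown. So it contains both.
Since
\[
 U^\epsilon(d)=u^\epsilon(d)=v^\epsilon(c)=V^\epsilon(c),
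\]
we have $c\in\mathcal{C}$ if and only if $d\in\mathcal{C}$.
\end{proof}

We can now prove Theorem~\ref{main-1}, in the following form.

\begin{theorem}
If $|p-r|=1$ or $|q-s|=1$, then
\[
 Y(2;K_{p,q},K_{r,s})\approx Z(t_d,1,\Phi_{0,0},\Phi_{0,0}).
\]
\end{theorem}

\begin{proof}
Put $\Phi=\Phi_{p,q}$ and $\Phi'=\Phi_{r,s}=t_d^{s-q}t_c^{r-p}\Phi$. If
$|p-r|=1$, use Lemma~\ref{lemma:six}(1) to choose an arc $\gamma$ such that
$\Phi(\gamma)$ crosses $c$ once and misses $d$. Lemma~\ref{lemma:arc} then gives
$t_c\in G(\Phi,\Phi')$. In the same way $t_d\in G(\Phi,\Phi')$ if $|q-s|=1$,
and $t_d\in G(1,t_d)$. By Lemma~\ref{lemma:key}, each of the groups
\[
 G(1,\Phi,\Phi'),\qquad G(t_d,1,\Phi),\qquad G(t_d,1,\Phi_{0,0})
\]
contains both $t_c$ and $t_d$. Applying Lemma~\ref{lemma:reglue} with these
three groups in turn, we get
\begin{align*}
 Y(2;K_{p,q},K_{r,s})\approx Z(1,1,\Phi,\Phi')
 &\approx Z(t_d,1,\Phi,\Phi')\\
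 &\approx Z(t_d,1,\Phi,\Phi_{0,0})\\
 &\approx Z(t_d,1,\Phi_{0,0},\Phi_{0,0}).\qedhere
\end{align*}
\end{proof}

\section{Inequivalent Lefschetz fibrations}\label{section:inequiv}

From now on homology has $\mathbb{Z}_2$ coefficients. A \emph{quadratic form}
on the first homology of a surface is a $\mathbb{Z}_2$-valued function with
$Q(x+y)=Q(x)+Q(y)+x\cdot y$. Its values on a basis are arbitrary and determine
it. Since $t_y(x)=x+(x\cdot y)y$, we have
\begin{equation}\label{eqn:twist}
 Q(t_y(x))=Q(x)+(x\cdot y)(Q(y)+1).
\end{equation}
In particular, $t_y$ preserves $Q$ when $Q(y)=1$.

\begin{lemma}\label{lemma:form}
Let $Q$ be the quadratic form on $H_1(S)$ with $Q(a_i)=1+p+q$ and $Q(b_i)=1+p$
for $i=1,2$. Then $\Phi_{r,s}$ preserves $Q$ if and only if
$(r,s)\equiv(p,q)\pmod 2$.
\end{lemma}

\begin{proof}
We have $c=b_1+b_2$ and $d=a_1+a_2$, so $Q(c)=Q(d)=0$. The map $vu$ sends $a_i$
to $b_i$, and $b_i$ to $a_i+b_i$. By~\eqref{eqn:twist},
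\begin{align*}
 Q(\Phi_{r,s}(a_i))&=Q(b_i)+s=Q(a_i)+(q+s),\\
 Q(\Phi_{r,s}(b_i))&=Q(a_i+b_i)+r+s=Q(b_i)+(p+r)+(q+s).\qedhere
\end{align*}
\end{proof}

Theorem~\ref{main-2} is a consequence of the next statement.

\begin{theorem}
If $(p,q)\not\equiv(r,s)\pmod 2$, then
$G_F(\xi_{r,s})\not\subset G_F(\xi_{p,q})$.
\end{theorem}

\begin{proof}
There is an orthogonal splitting $H_1(F)=H_1(S)\oplus T\oplus\iota H_1(S)$,
where $T\cong\mathbb{Z}_2^2$ comes from the middle hole. Extend the form of
Lemma~\ref{lemma:form} to $H_1(F)$ by
\[
 Q(x+y+\iota x')=Q(x)+Q_T(y)+Q(x'),
\]
where $Q_T$ is the quadratic form equal to $1$ on the three nonzero elements of
$T$. By (b), each curve of $W$ has class $x+y+\iota x$ with $x\in H_1(S)$ and
$0\ne y\in T$. Its image under $\Phi_{p,q}$ has class $\Phi_{p,q}(x)+y+\iota x$.
By Lemma~\ref{lemma:form}, $Q$ takes the value $2Q(x)+1=1$ on both classes.
Hence $G_F(\xi_{p,q})$ preserves $Q$.

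By Lemma~\ref{lemma:commutator}, some element of $G_F(\xi_{r,s})$ acts on
$H_1(S)$ as $\Phi_{r,s}$. By Lemma~\ref{lemma:form}, it does not preserve $Q$.
\end{proof}

Both theorems are now proved. We close by explaining why the fiber has to be
fixed in Theorem~\ref{main-2}; nothing above depends on this. We use a theorem
of Montesinos and Morton~\cite{MM91}: if a connected surface with connected
boundary is a simple threefold branched cover of a disk, then each of its
mapping classes is the lift of a braid.

\begin{proposition}\label{prop:marking}
For all $p,q$, some simultaneous conjugate of $\xi_{p,q}$ is Hurwitz equivalent
to $\xi_{q,p}$.
\end{proposition}

\begin{proof}
We first show that $\widehat\psi(\eta)\sim\eta$ for all $\psi\in\mathcal{M}_S$.
The curves of $\eta$ lie over arcs in $\Sigma_2=F/\iota$ which join the branch
points $P_1,\dots,P_4$. The arcs under $B_0,\dots,B_5$ join $P_1$ to $P_2$. They
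are invariant under the hyperelliptic involution, and one of them passes through
each of its six fixed points. The arcs under $b_3$ and $b_3'$ are short arcs
$P_1P_3$ and $P_2P_4$, which start in the sectors between $B_5$ and $B_0$.

Take the hyperelliptic covering with $P_1,P_2$ over $\infty$, and add two
trivial sheets in these sectors, containing $P_3$ and $P_4$. We obtain a simple
fourfold covering $h:\Sigma_2\to S^2$ with $h^{-1}(\infty)=\{P_1,\dots,P_4\}$.
A Hurwitz system of paths from $\infty$ to the ten critical values lifts to ten
arcs through the critical points, and their preimages in $F$ define a word in
Dehn twists. By construction, one system gives $\eta$. An elementary move of
systems changes one arc by the half twist about its neighbor, so all these
words are Hurwitz equivalent. Thus $\widehat\psi(\eta)\sim\eta$ whenever $\psi$
is isotopic, relative to the $P_i$, to the lift of a braid in
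$S^2\setminus\{\infty\}$.

Choose a disk $D\subset S^2\setminus\{\infty\}$ containing exactly six critical
values: the five of $B_0,\dots,B_4$, together with the four segments joining
them consecutively, and one of the two of $b_3$. Then $h^{-1}(D)$ consists of a
disk and a threefold cover $S'$ of $D$, which has genus two and connected
boundary. The segments lift to the chain $b_1,a_1,c,a_2$, and both $S$ and $S'$
are regular neighborhoods of this chain missing the $P_i$. So we may take
$S'=S$, and the theorem of Montesinos and Morton proves the claim.

Next, rotate the sphere in the proof of Lemma~\ref{lemma:six} by $\pi$ about
its poles. Center the cap over a pole, take the lift which preserves it, and
correct this lift in a collar of $\partial S$. The resulting element of
$\mathcal{M}_S$ exchanges $b_1$ with $a_2$, $a_1$ with $b_2$, and $c$ with $d$.
It conjugates $(t_d^qv)(t_c^pu)$ to $(t_c^qu)(t_d^pv)$, which is conjugate to
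$(t_d^pv)(t_c^qu)$. By~\eqref{eqn:VU}, $\psi\Phi_{p,q}\psi^{-1}=\Phi_{q,p}$ for
some $\psi\in\mathcal{M}_S$. Hence
\[
 \widehat\psi(\xi_{p,q})
 =\Phi_{q,p}(\widehat\psi(W))\cdot\widehat\psi(W)\sim\xi_{q,p}.\qedhere
\]
\end{proof}

\begin{remark}
Suppose that $p\not\equiv q\pmod 2$. The factorizations $\xi_{p,q}$ and
$\xi_{q,p}$ of $E(2)_{K_{p,q}}$, which are compared in the final corollary
of~\cite{PY11}, are inequivalent on the fixed fiber by Theorem~\ref{main-2}. By
Proposition~\ref{prop:marking}, the two fibrations become isomorphic once the
identification of the fiber is forgotten.
\end{remark}

\end{document}
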